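\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}
\title{Energy-weighted sum rules and two-sided bounds\\ on Isgur-Wise functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exclusive determination of $|V_{cb}|$ involves an extrapolation to zero recoil, and hence the derivatives $d_L=(-1)^L\xi^{(L)}(1)$ of the Isgur-Wise function. Sum rules of the Bjorken-Uraltsev type bound them from below, and all their consequences are known. We go beyond them by weighting the non-forward amplitude with the excitation energy and solving the resulting sum rule in every partial wave. The known inequality $d_L/d_{L-1}\geq\frac{2L+1}{4}$ is completed by the sharp upper bound $d_L/d_{L-1}\leq\frac{L}{4}[1+(L+1)\Lb/\Delta_L]$, where $\Delta_L$ is the lowest excitation energy in the wave $L$. Every derivative of the subleading function $\xi_3(w)$ is also bounded on both sides. For any slope above $\frac34$ and any finite kinetic energy $\mu_\pi^2$, we strictly improve the best lower bounds at given slope on the curvature and on all higher derivatives. For $\Lambda_b\to\Lambda_c$, the bound $\rho_\Lambda^2\geq0$ becomes $\rho^2_\Lambda\geq\frac14$, and more generally $(-1)^n\zeta^{(n)}(1)\geq(2n-1)!!/4^n$.
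\end{abstract}

\section{Introduction}

The slope $\rho^2=-\xi'(1)$ of the elastic Isgur-Wise (IW) function is at least $\frac14$ by the Bjorken sum rule (SR) \cite{Bjorken}, and at least $\frac34$ once Uraltsev's non-forward SR is added \cite{Uraltsev}. Le Yaouanc, Oliver and Raynal \cite{LOR} extended the method to all the derivatives $d_L=(-1)^L\xi^{(L)}(1)$, among them the curvature $\sigma^2=d_2$:
\begin{equation}
d_L\geq\frac{2L+1}{4}\,d_{L-1},\qquad \sigma^2\geq\frac15\,(4\rho^2+3\rho^4).\label{old}
\end{equation}
With Jugeau, they also expressed the $1/m_Q$ form factors $\Lb\xi(w)$ and $\xi_3(w)$ as sums over $P$-wave states \cite{JLOR}. Both results are presented in ref.~\cite{Jugeau}, which is our starting point. The leading SR were later shown to be equivalent to an integral representation of the IW function over unitary representations of the Lorentz group \cite{LORbaryon,LORmeson}. The lower bounds derived from it cannot be improved without new input. For the $\Lambda_b$ they allow any slope $\rho^2_\Lambda\geq0$ \cite{IWY}.

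Less is known in the other direction. Voloshin's energy-weighted SR bounds the slope from above \cite{Voloshin}. For higher derivatives there are quark model bounds \cite{Olsson}, and dispersive bounds on the form factors at finite mass \cite{disp}. Energy moments of the forward amplitude were studied in refs.~\cite{BSUV,GK}, and ref.~\cite{JLOR} remarks that the non-forward amplitude has such moments too, without using them. Our purpose is to exploit the first of these for arbitrary velocities. It yields the upper bounds (\ref{two}), the bounds (\ref{xi3}) on $\xi_3$, the improved lower bounds (\ref{curv}) and (\ref{alln}), and the baryon bounds (\ref{bar}).

\section{Energy-weighted sum rules in the heavy quark limit of QCD}

Our hypotheses are those of refs.~\cite{LOR,JLOR,Jugeau}. The heavy quarks are static, hard gluon corrections are left out, and the sums over states converge and can be expanded term by term around zero recoil. The heavy quark spin then factors out of every matrix element, leaving an overlap of light clouds. For the ground state this is $\langle v_f|v_i\rangle=\xi(w_{if})\,\bar u_fu_i$, with Dirac spinors obeying $(\gamma\cdot v)u=u$ and $\bar uu=1$.

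Let $X$ run over a complete set of cloud states of velocity $v'$, with excitation energies $\Delta E_X\geq0$, and let $w_i=v_i\cdot v'$, $w_f=v_f\cdot v'$, $w_{if}=v_i\cdot v_f$. We study the two positive kernels
\begin{equation}
K_p=\sum_X(\Delta E_X)^p\,\langle v_f|X\rangle\langle X|v_i\rangle,\qquad p=0,1.
\end{equation}
Denote by $[O]_{fi}$ the light cloud factor of $\langle B(v_f)|\bar h_{v_f}\Gamma\,O\,h_{v_i}|B(v_i)\rangle$. In the non-forward amplitude, place the two currents at the points $-av'$ and $0$. The intermediate quark propagates along a straight Wilson line, so that
\begin{equation}
\sum_Xe^{-ia[\Delta E_X-\Lb(w_i-1)]}\langle v_f|X\rangle\langle X|v_i\rangle=\big[e^{ia\,v'\cdot iD}\big]_{fi}\,,\label{line}
\end{equation}
where $\Lb=m_B-m_b>0$. At first order in $a$ we need the standard matrix element \cite{FN}, which defines $\xi_3$ and reads in our notation
\begin{equation}
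[iD^\mu]_{fi}=\bar u_f\left[\Lb\xi\,\frac{w_{if}v_i^\mu-v_f^\mu}{w_{if}+1}+\xi_3\left(\gamma^\mu-\frac{v_i^\mu+v_f^\mu}{w_{if}+1}\right)\right]u_i .\label{iD}
\end{equation}
The orders $a^0$ and $a^1$ of (\ref{line}) give
\begin{equation}
K_0=\xi\,\bar u_fu_i,\qquad
K_1=\bar u_f\left[(\Lb\xi+\xi_3)\frac{w_i+w_f}{w_{if}+1}-\xi_3\,\gamma\cdot v'-\Lb\xi\right]u_i,\label{K}
\end{equation}
with $\xi$ and $\xi_3$ taken at $w_{if}$.

These expressions simplify in the rest frame of $v'$ if we use the variables
\[
\bx=\frac{\mathbf v_i}{1+w_i},\quad \by=\frac{\mathbf v_f}{1+w_f},\quad
q=(\bs\cdot\by)(\bs\cdot\bx),\quad \bar q=(\bs\cdot\bx)(\bs\cdot\by).
\]
The matrices $q$ and $\bar q$ commute, with $q+\bar q=2\bx\cdot\by$ and $q\bar q=x^2y^2$. Put $\mathcal N=[(1-x^2)(1-y^2)]^{-1/2}$ and $z=(w_{if}-1)/2$. Between Pauli spinors one has $\bar u_fu_i=\mathcal N(1-q)$ and $\bar u_f\gamma^0u_i=\mathcal N(1+q)$, while
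\[
1+z=\mathcal N^2(1-q)(1-\bar q),\qquad
\frac{w_i+w_f}{w_{if}+1}=1+\frac{q}{1-q}+\frac{\bar q}{1-\bar q}.
\]
Therefore
\begin{equation}
\frac{K_0}{\mathcal N}=\xi\,(1-q),\qquad
\frac{K_1}{\mathcal N}=(\Lb\xi-\xi_3)\,q+(\Lb\xi+\xi_3)\,\bar q\,\frac{1-q}{1-\bar q}.\label{Kq}
\end{equation}

We now turn to the hadronic side. Split the $L$-wave part of $(2\bx\cdot\by)^L$ into its projections $\Pi_L^\pm$ on $j=L\pm\frac12$. By rotation invariance and parity, the states of spin $j=L\pm\frac12$ and parity $(-1)^{L+1}$ contribute to $K_p/\mathcal N$ the term
\[
\Pi_L^\pm\sum_n\big(\Delta E^{(n)}_{L\pm}\big)^p\,t^{(n)}_{L\pm}(z_f)\,t^{(n)}_{L\pm}(z_i),\qquad z_{i,f}=\frac{w_{i,f}-1}{2}.
\]
The real functions $t^{(n)}_{L\pm}$ are the transition IW functions up to kinematical factors, and $n$ includes the continuum. At zero recoil we define the non-negative numbers
\[
N_L^\pm=\sum_n\big[t^{(n)}_{L\pm}(0)\big]^2,\qquad E_L^\pm=\sum_n\Delta E^{(n)}_{L\pm}\big[t^{(n)}_{L\pm}(0)\big]^2 .
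\]

They are read off the terms of (\ref{Kq}) that have degree $L$ in both $\bx$ and $\by$. Such a term has no $L$-wave if it contains a factor $x^2$ or $y^2$, so we may set $q\bar q=0$ and $z=-q-\bar q$. With $\boldsymbol\ell=-i\by\times\nabla_y$, we then have
\[
q^L+\bar q^L=(2\bx\cdot\by)^L,\qquad
q^L-\bar q^L=(q-\bar q)(2\bx\cdot\by)^{L-1}=-\frac{\bs\cdot\boldsymbol\ell}{L}\,(2\bx\cdot\by)^L .
\]
The eigenvalues of $\bs\cdot\boldsymbol\ell$ are $L$ and $-L-1$, so that the $L$-wave projections are
\begin{equation}
q^L\to\frac{2L+1}{2L}\,\Pi_L^-,\qquad \bar q^L\to\Pi_L^+-\frac1{2L}\,\Pi_L^- .\label{proj}
\end{equation}
Write $\xi=\sum c_n(-z)^n$ and $\xi_3=\sum e_n(-z)^n$, so that $c_n=2^nd_n/n!$. For $L\geq1$ the terms of degree $L$ in the two kernels (\ref{Kq}) are
\[
(c_L-c_{L-1})\,q^L+c_L\,\bar q^L,\qquad
(\Lb c_{L-1}-e_{L-1})\,q^L+\bar q^L\sum_{n<L}(\Lb c_n+e_n).
\]
The first one gives
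\begin{equation}
N_L^+=c_L,\qquad N_L^-=c_L-\frac{2L+1}{2L}\,c_{L-1},\label{N}
\end{equation}
which are the known SR behind the first inequality (\ref{old}). The second one gives the new relations
\begin{equation}
E_L^+=\sum_{n<L}(\Lb c_n+e_n),\qquad E_L^++2L\,E_L^-=(2L+1)(\Lb c_{L-1}-e_{L-1}).\label{E}
\end{equation}
Since $\Lb c_{L-1}+e_{L-1}=E_L^+-E_{L-1}^+$, with $E_0^+=0$, the unknown function $\xi_3$ can be eliminated:
\begin{equation}
\frac{(2L+2)E_L^++2L\,E_L^-}{2L+1}=2\Lb\,c_{L-1}+E_{L-1}^+ .\label{Vol}
\end{equation}
For $L=1$ this is Voloshin's SR. For general $L$ it is a relativistic counterpart of the energy-weighted multipole SR of nuclear physics \cite{BM}.

To turn (\ref{Vol}) into a bound, we first show that
\begin{equation}
E_L^+\leq\frac{2L+1}{2}\,\Lb\,c_{L-1}\leq L\,\Lb\,c_L .\label{ind}
\end{equation}
Suppose that $E^+_{L-1}\leq(L-1)\Lb c_{L-1}$, which holds for $L=1$. The r.h.s.\ of (\ref{Vol}) is then at most $(L+1)\Lb c_{L-1}$, and dropping $E_L^-$ gives the first inequality. The second one is $N_L^-\geq0$, and it closes the induction.

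Let now $\Delta_L>0$ be the lowest excitation energy in the wave $L$, so that $E_L^\pm\geq\Delta_LN_L^\pm$. Using (\ref{N}) in (\ref{Vol}) we get $\Delta_L(2c_L-c_{L-1})\leq2\Lb c_{L-1}+E^+_{L-1}$. With (\ref{ind}), every derivative is thus bounded on both sides by the preceding one:
\begin{equation}
\boxed{\;\frac{2L+1}{4}\;\leq\;\frac{d_L}{d_{L-1}}\;\leq\;\frac L4\left[1+\frac{(L+1)\Lb}{\Delta_L}\right]\qquad(L\geq1).\;}\label{two}
\end{equation}
In particular $\Delta_L\leq L\Lb$. For $L\geq2$, the middle term of (\ref{ind}) gives the stronger form
\begin{equation}
d_L\leq\frac L4\,d_{L-1}+\frac{\Lb}{\Delta_L}\left[\frac L2\,d_{L-1}+\frac{L(L-1)(2L-1)}{16}\,d_{L-2}\right],\label{strong}
\end{equation}
whose lowest case is
\begin{equation}
\sigma^2\leq\frac{\rho^2}{2}+\frac{\Lb}{\Delta_2}\left(\rho^2+\frac38\right).\label{upcurv}
\end{equation}

These bounds are attained, for all $L$ at once. Take the ``BPS'' function $\xi=(1+z)^{-3/2}$ of ref.~\cite{BPS}, and $\xi_3=\frac12\Lb\xi$. Then (\ref{Kq}) becomes
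\[
\mathcal N^2K_0=f,\qquad \mathcal N^2K_1=\Lb\;\by\cdot\nabla_yf,\qquad f=(1-q)^{-1/2}(1-\bar q)^{-3/2}.
\]
Up to a factor independent of $\by$, $f$ is the Coulomb field $\bs\cdot(\bx^*-\by)/|\bx^*-\by|^3$ with $\bx^*=\bx/x^2$, so it is harmonic. Its term of degree $L$ is therefore a pure $L$-wave, equal to $c_L\Pi_L^+$ by (\ref{N}). Both SR (\ref{K}) are thus solved exactly by one multiplet for each $j=L+\frac12$, with $\Delta E=L\Lb$, and (\ref{two})--(\ref{upcurv}) are equalities. This tower has the spin content of Majorana's infinite-component representation \cite{Majorana}.

As with Voloshin's bound, the practical strength of (\ref{two}) depends on the gap. Strictly, $\Delta_L$ is set by the $D^{(*)}\pi$ threshold. If the continuum below the first resonance is neglected, it is the resonance spacing. For the illustrative values $\rho^2=1$, $\Lb=0.65$ GeV and $\Delta_2=0.8$ GeV, the half-line $\sigma^2\geq1.40$ left by (\ref{old}) shrinks to $1.40\leq\sigma^2\leq1.62$.

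\section{Sum rules and bounds for subleading form factors}

Instead of eliminating $\xi_3$ from (\ref{E}), we can impose $E^\pm_{L+1}\geq0$ directly:
\begin{equation}
0\;\leq\;\sum_{n=0}^{L}(\Lb c_n+e_n)\;\leq\;(2L+3)(\Lb c_L-e_L)\qquad(L\geq0).\label{xi3}
\end{equation}
This confines each derivative of $\xi_3$ to a finite interval, with no information on the spectrum. In terms of $\eta=\xi_3/(\Lb\xi)$, the case $L=0$ is the range $-1\leq\eta(1)\leq\frac12$, which already follows from the $P$-wave SR \cite{Uraltsev,JLOR}. The first new case is
\begin{equation}
\frac{1+\eta(1)}{12}-\rho^2\left[\frac23-\eta(1)\right]\;\leq\;\eta'(1)\;\leq\;\left(\rho^2+\frac12\right)[1+\eta(1)] .
\end{equation}

We shall also need the $P$-wave at finite recoil, for which we abbreviate $t_\pm=t^{(n)}_{1\pm}$. In the usual notation $t_+=\sqrt6\,(1+z)\,\tau_{3/2}$ and $t_-=\sqrt6\,\tau_{1/2}$. To first order in $\by$ one has $z=z_i-(1+z_i)(q+\bar q)$, and (\ref{proj}) is an identity for $L=1$. At this order (\ref{Kq}) gives, writing $z$ for $z_i$,
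\begin{equation}
\sum_nt_\pm(0)t_\pm(z)=N_1^\pm\,\xi-R,\qquad R(z)\equiv(1+z)\frac{d\xi}{dz}+2\rho^2\xi,\label{P0}
\end{equation}
with $N_1^+=2\rho^2$ and $N_1^-=2\rho^2-\frac32$, together with
\begin{equation}
\sum_n\Delta E\;t_+(0)t_+(z)=\Lb\xi+\xi_3,\qquad \sum_n\Delta E\;t_-(0)t_-(z)=\Lb\xi-2\xi_3 .\label{P1}
\end{equation}
Equations (\ref{P1}) are precisely the SR of refs.~\cite{JLOR,Jugeau}. They were derived there from the $1/m_b$ expansion, so they provide an independent check of (\ref{K}).

\section{Improved lower bounds from the kinetic energy}

We now add the SR for the kinetic energy \cite{BSUV},
\begin{equation}
\mu_\pi^2=6\sum_n(\Delta E)^2\tau_{3/2}(1)^2+3\sum_n(\Delta E)^2\tau_{1/2}(1)^2 .\label{mupi}
\end{equation}
Together with the Bjorken and Voloshin SR, it is known to imply
\begin{equation}
\varepsilon\equiv\frac{(4\rho^2-1)\,\mu_\pi^2}{3\Lb^2}-1\geq0 .
\end{equation}
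We show that $\varepsilon$ controls the whole shape of $\xi$. The idea is that $R$ vanishes identically only for the dipole function $\xi_d=(1+z)^{-2\rho^2}$, and that $R$ is limited by the spread of the $P$-wave energies. We take $\rho^2>\frac34$, since $\rho^2=\frac34$ already fixes $\xi$ \cite{BPS}.

Let $\omega_\pm=E_1^\pm/N_1^\pm$ be the mean excitation energies. From (\ref{P0}), (\ref{P1}) and $2E_1^++E_1^-=3\Lb$ we obtain an identity free of $\xi_3$:
\begin{equation}
(2\omega_++\omega_-)\,R=2\sum_n(\Delta E-\omega_+)\,t_+(0)t_+(z)+\sum_n(\Delta E-\omega_-)\,t_-(0)t_-(z).\label{id}
\end{equation}
Since $N_1^-<N_1^+$, the prefactor is at least $3\Lb/(2\rho^2)$. Moreover, by (\ref{mupi}) and the Schwarz inequality,
\[
2\sum_n(\Delta E-\omega_+)^2t_+(0)^2+\sum_n(\Delta E-\omega_-)^2t_-(0)^2
\leq2\mu_\pi^2-\frac{(3\Lb)^2}{2N_1^++N_1^-}=\frac{6\Lb^2\varepsilon}{4\rho^2-1}.
\]
The r.h.s.\ of (\ref{id}) is unchanged if a multiple $b_\pm t_\pm(0)$ is subtracted from $t_\pm(z)$. A second use of the Schwarz inequality gives, for any $b_\pm$,
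\begin{equation}
R^2\leq\frac{2\delta}{3}\sum_n\Big\{2\,[t_+(z)-b_+t_+(0)]^2+[t_-(z)-b_-t_-(0)]^2\Big\},\qquad \delta=\frac{4\rho^4\varepsilon}{4\rho^2-1}.\label{CS}
\end{equation}

To evaluate this sum we use the result of ref.~\cite{LORmeson}, eqs.~(49)--(52). It states that $\xi=\langle\xi_s\rangle$, where the brackets denote the average over a probability measure on $s\geq0$, and $\xi_s$ is the IW function of a cloud in the pair of principal series representations $(1,\pm s)$. This function can be written
\begin{equation}
\xi_s=\frac{g_0}{(1+z)^{3/2}},\qquad g_0=\int_0^1dr\,\cos s\phi,\qquad \phi=2\,\mathrm{arsinh}(r\sqrt z).
\end{equation}
In terms of the hypergeometric function, $\cos s\phi=F(is,-is;\frac12;-zr^2)$. Hence $g_0=F(is,-is;\frac32;-z)$ and, by Euler's transformation, $\xi_s=F(\frac32+is,\frac32-is;\frac32;-z)$. This gives the known formula
\begin{equation}
d_n=\frac{\langle P_n(s^2)\rangle}{(2n+1)!!},\qquad P_n(s^2)=\prod_{k=1}^n\left[s^2+(k+\tfrac12)^2\right].\label{mom}
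\end{equation}
Let $m=3\rho^2-\frac94$ and $V$ be the mean and the variance of $s^2$, and put $V_0=2\rho^2m$ and $\theta=V/V_0$. Then
\begin{equation}
\sigma^2=\frac15(4\rho^2+3\rho^4)+\frac25\,\rho^2\left(\rho^2-\frac34\right)\theta .\label{theta}
\end{equation}
The old bound (\ref{old}) is $\theta\geq0$, and the dipole has $\theta=1$.

In the pair $(1,\pm s)$ each $j^P$ occurs only once. For $\xi=\xi_s$ the sums (\ref{P0}) therefore have a single term, and they determine it:
\[
t_+(0)^2=\tfrac23(s^2+\tfrac94),\qquad t_-(0)^2=\tfrac23s^2,\qquad t_\pm(z)=t_\pm(0)\,(1+z)^{-3/2}g_\pm ,
\]
where $g_+=F(is,-is;\frac52;-z)$ and $g_-=-\frac{3(1+z)}{2s^2}\,\partial_zg_0$. With $\beta_r=\sqrt{1+zr^2}$ these functions are
\begin{equation}
g_+=\frac32\int_0^1dr\,(1-r^2)\cos s\phi,\qquad
g_-=\frac32\int_0^1dr\,(1-r^2)\,\frac{2\beta_1^2}{\beta_r(\beta_r+\beta_1)}\cos s\phi .\label{g}
\end{equation}
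The first formula is checked on the hypergeometric series. The second follows from $\partial_z\phi=z^{-3/2}\partial_r(\beta_r-\beta_1)$ and an integration by parts. The extra factor in $g_-$ is positive and at most $2\beta_1^2/(1+\beta_1)\leq(1+z)^{3/4}$.

Each partial wave of $K_0$ is linear in $\xi$. For a general $\xi$, the sum in (\ref{CS}) is thus the average of its values for the $\xi_s$, and for any constants $k_\pm$
\begin{equation}
(1+z)^3R^2\leq\frac{4\delta}{9}\Big\langle2(s^2+\tfrac94)(g_+-k_+)^2+s^2(g_--k_-)^2\Big\rangle .\label{master}
\end{equation}

On the one hand, we can choose $k_\pm=0$. Since $|g_\pm|\leq(1+z)^{3/2}$, this gives $|R|\leq2\rho^2\sqrt\varepsilon$. Integrating $d(\xi/\xi_d)/dz=(1+z)^{2\rho^2-1}R$, we find for every $w\geq1$
\begin{equation}
\left|\,\xi(w)-\Big(\frac{2}{w+1}\Big)^{2\rho^2}\right|\leq\sqrt\varepsilon\,\left[1-\Big(\frac{2}{w+1}\Big)^{2\rho^2}\right].\label{band}
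\end{equation}
The dipole form, an ansatz in ref.~\cite{Jugeau}, is thus forced when $\varepsilon=0$, whatever the slope.

On the other hand, we can choose for $k_\pm$ the values of $g_\pm$ at $s_0=\sqrt m$. We use $\phi\leq2r\sqrt z$ and
\[
|\cos s\phi-\cos s_0\phi|\leq|s^2-m|\,\min\left(\phi/s,\;\phi^2/2\right).
\]
With the weight $\frac32(1-r^2)$, the mean of $\phi$ is at most $\frac34\sqrt z$, and the mean $\alpha_+$ of $\phi^2/2$ is at most $\frac25z$. Thus (\ref{master}) gives
\begin{equation}
(1+z)^3R^2\leq\frac{\delta Vz}{4}\left[2+\frac{32}{25}z+(1+z)^{3/2}\right]\leq\frac34\,\delta\,V z(1+z)\qquad(0\leq z\leq\tfrac13).\label{Rup}
\end{equation}

So a small variance makes $R$ small. We now show that it also keeps $R$ away from zero. By (\ref{P0}),
\[
-(1+z)^{3/2}R=\tfrac23\big\langle(s^2+\tfrac94)\,g_+\big\rangle-2\rho^2\langle g_0\rangle .
\]
Let $\alpha_0=\int_0^1dr\,\phi^2/2$. The Taylor bounds on the cosine give $g_+\geq1-\alpha_+s^2$ and $g_0\leq1-\alpha_0s^2+\frac2{15}z^2s^4$, whence
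\[
-(1+z)^{3/2}R\geq V_0(\alpha_0-\alpha_+)-\tfrac23\alpha_+V-\tfrac4{15}\rho^2z^2(m^2+V).
\]
Next, $\partial_r\phi^2=8zr\,\phi/\sinh\phi\geq8zr(1-\phi^2/6)\geq8zr(1-\frac23zr^2)$. An integration by parts then gives
\[
\alpha_0-\alpha_+=\frac14\int_0^1dr\;r(1-r^2)\,\partial_r\phi^2\geq\frac{4z}{15}\left(1-\frac{2z}{7}\right).
\]
If $\theta<1$, we conclude that
\begin{equation}
-(1+z)^{3/2}R\geq\frac{4z}{15}\,V_0\,(1-\theta-\lambda z),\qquad\lambda=\frac27+\frac m2+\rho^2>1 .\label{Rlow}
\end{equation}

We compare (\ref{Rup}) and (\ref{Rlow}) at $z=(1-\theta)/(3\lambda)<\frac13$. At this point $(1+z)/z\leq(3\lambda+1)/(1-\theta)$, and $3\lambda+1<\frac{15}2\rho^2$. Using $V_0=6\rho^2(\rho^2-\frac34)$, we obtain
\begin{equation}
(1-\theta)^3\leq\frac{6075}{256}\,\frac{15\rho^2}{2}\,\frac{\delta\,\theta}{V_0}\leq\kappa\,\theta,\qquad
\kappa=\frac{30\,\rho^4\,\varepsilon}{(\rho^2-\frac14)(\rho^2-\frac34)} .
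\end{equation}
Hence $\theta\geq\theta_*$, where $\theta_*$ is the root in $(0,1]$ of $(1-\theta_*)^3=\kappa\theta_*$. This is trivially true for $\theta\geq1$ as well. Since $(1-\theta_*)^3\geq1-3\theta_*$, the curvature obeys
\begin{equation}
\boxed{\;\sigma^2\geq\frac15(4\rho^2+3\rho^4)+\frac25\,\rho^2\left(\rho^2-\frac34\right)\theta_*,\qquad\theta_*\geq\frac1{3+\kappa}>0 .\;}\label{curv}
\end{equation}

The gain extends to all orders. Jensen's inequality, for the measure reweighted by $s^2/m$, gives $\langle s^{2k}\rangle\geq m\,(m+V/m)^{k-1}$ for $k\geq1$. The coefficients of $P_n$ are positive, so that
\begin{equation}
d_n\geq\frac{1}{(2n+1)!!}\left[P_n(0)+\frac{m}{m_*}\big(P_n(m_*)-P_n(0)\big)\right],\qquad m_*=m+2\rho^2\theta_* .\label{alln}
\end{equation}
Setting $\theta_*=0$ gives $d_n\geq P_n(m)/(2n+1)!!$. This is the best bound at given slope that the leading SR can provide, since $\xi_s$ attains it for $s^2=m$. For $n=2,3$ it is eqs.~(76) and (78) of ref.~\cite{LORmeson}. The r.h.s.\ of (\ref{alln}) increases strictly with $m_*$ when $n\geq2$, so our bound is strictly stronger at every such order.

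As $\varepsilon\to0$, the bound (\ref{curv}) tends to the curvature $\rho^4+\frac12\rho^2$ of the dipole. For $\varepsilon>0$ we do not claim that it is optimal. The constant 30 comes from simple estimates, and the numerical gain is modest unless $\varepsilon$ is small: $\rho^2=1$ and $\varepsilon=0.1$ give $\theta_*\simeq0.05$.

\section{Sum rules for the baryon form factor}

In $\Lambda_b\to\Lambda_c$ the cloud has $j^P=0^+$, and we call $\zeta(w)$ its IW function. The matrix element (\ref{iD}) holds without the spinors and without $\xi_3$ \cite{GGW}, with $\Lb_\Lambda=m_{\Lambda_b}-m_b>0$. Therefore
\begin{equation}
K_0=\zeta(w_{if}),\qquad K_1=\Lb_\Lambda\,\zeta(w_{if})\left[\frac{w_i+w_f}{w_{if}+1}-1\right].\label{Kb}
\end{equation}
The positivity of $K_1$ is now a condition on $\zeta$ alone.

Its simplest consequence comes from the $S$-wave. We have $w_i+w_f-1-w_{if}=\mathbf v_i\cdot\mathbf v_f-(w_i-1)(w_f-1)$, and at lowest order the angular average of $(\mathbf v_i\cdot\mathbf v_f)^2$ is $\frac43(w_i-1)(w_f-1)$. The coefficient of $(w_i-1)(w_f-1)$ in the averaged $K_1$ then gives a SR for the IW functions $\zeta_n$ of the $0^+$ excitations:
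\begin{equation}
\sum_{n\neq0}\Delta E^{(n)}\,[\zeta_n'(1)]^2=\frac23\,\Lb_\Lambda\left(\rho_\Lambda^2-\frac14\right),\qquad\rho_\Lambda^2=-\zeta'(1).
\end{equation}
Thus $\rho_\Lambda^2\geq\frac14$.

To reach all orders we use the representation of ref.~\cite{LORbaryon},
\begin{equation}
\zeta(\cosh\phi)=\left\langle\frac{\sin s\phi}{s\sinh\phi}\right\rangle,\qquad
(-1)^n\zeta^{(n)}(1)=\frac{1}{(2n+1)!!}\Big\langle\prod_{k=1}^n(s^2+k^2)\Big\rangle .\label{repb}
\end{equation}
Here the probability measure is carried by $s^2\geq-1$, the negative values corresponding to the supplementary series and to the trivial representation. Set $w_i=w_f=\cosh\tau$ and average $K_1$ over the directions of both velocities. The result is non-negative, and $w_{if}$ is uniformly distributed between $1$ and $\cosh2\tau$. Since $|\zeta|\leq1$, we get
\[
\left\langle\frac{2\sin^2s\tau}{s^2}\right\rangle=\int_0^{2\tau}\!d\phi\;\zeta\sinh\phi\;\leq\;2\cosh\tau\int_0^{2\tau}\!d\phi\;\zeta\tanh\frac\phi2\;\leq\;4\tau\cosh\tau .
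\]
The quantity averaged on the left is never negative, and for imaginary $s$ it grows like $e^{2|s|\tau}$. Letting $\tau\to\infty$, we see that the measure has no weight at $s^2<-\frac14$. Half of the supplementary series is thus excluded by the positivity of the excitation energies.

Inserting $s^2\geq-\frac14$ into (\ref{repb}), we find for all $n\geq1$
\begin{equation}
\boxed{\;(-1)^n\zeta^{(n)}(1)\;\geq\;\frac{2n-1}{4}\,(-1)^{n-1}\zeta^{(n-1)}(1)\;\geq\;\frac{(2n-1)!!}{4^n},\;}\label{bar}
\end{equation}
whereas the absolute bound from the leading SR is zero at every order \cite{IWY,LORbaryon}. We also have $|\sin s\phi/s|\leq2\sinh(\phi/2)$, so that $|\zeta|\leq1$ is replaced by
\begin{equation}
|\zeta(w)|\leq\sqrt{\frac{2}{w+1}}\,.\label{barw}
\end{equation}

The function $\zeta=\sqrt{2/(w+1)}$ saturates both (\ref{bar}) and (\ref{barw}). For this function (\ref{Kb}) reads $\mathcal NK_0=f$ and $\mathcal NK_1=2\Lb_\Lambda\,\by\cdot\nabla_yf$, where $f=(1-2\bx\cdot\by+x^2y^2)^{-1/2}$ is the generating function of the Legendre polynomials. It is therefore an exact solution of the two SR, with one multiplet for each $L$ at $\Delta E=2L\Lb_\Lambda$. No stronger absolute bounds can be derived from them.

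\section{Conclusion}

The first energy moment of the non-forward amplitude restricts the IW functions beyond what the whole set of Bjorken-Uraltsev SR can do. It extends the $P$-wave SR for $\Lb\xi$ and $\xi_3$ to every partial wave, and it bounds each derivative of $\xi$ and of $\xi_3$ on both sides. Combined with $\mu_\pi^2$, it raises the lower bounds on the curvature and on all higher derivatives, and it limits the distance of $\xi$ from the dipole form. For the $\Lambda_b$ it gives optimal bounds that contain no parameter, starting with $\rho_\Lambda^2\geq\frac14$. Like the results they improve, these hold in the heavy quark limit without hard gluon corrections. Such corrections are known for the earlier slope and curvature bounds \cite{rad}. They will have to be computed for the new ones, and the $1/m_Q$ terms included, before the bounds are imposed on a fit of $|V_{cb}|$.

\begin{thebibliography}{99}
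\bibitem{Bjorken} J.~D.~Bjorken, SLAC-PUB-5278 (1990); N.~Isgur and M.~B.~Wise, Phys.\ Rev.\ D {\bf 43}, 819 (1991).
\bibitem{Uraltsev} N.~Uraltsev, Phys.\ Lett.\ B {\bf 501}, 86 (2001).
\bibitem{LOR} A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, Phys.\ Rev.\ D {\bf 67}, 114009 (2003); Phys.\ Lett.\ B {\bf 557}, 207 (2003); hep-ph/0307197.
\bibitem{JLOR} F.~Jugeau, A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, hep-ph/0407176.
\bibitem{Jugeau} F.~Jugeau, {\it B mesons and form factors}, Rencontres de Moriond (2005).
\bibitem{LORbaryon} A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:0904.1942.
\bibitem{LORmeson} A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:1407.1001.
\bibitem{IWY} N.~Isgur, M.~B.~Wise and M.~Youssefmir, Phys.\ Lett.\ B {\bf 254}, 215 (1991); A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:0808.2983.
\bibitem{Voloshin} M.~B.~Voloshin, Phys.\ Rev.\ D {\bf 46}, 3062 (1992).
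\bibitem{Olsson} M.~G.~Olsson and S.~Veseli, hep-ph/9702212.
\bibitem{disp} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys.\ Rev.\ D {\bf 56}, 6895 (1997); I.~Caprini, L.~Lellouch and M.~Neubert, Nucl.\ Phys.\ B {\bf 530}, 153 (1998).
\bibitem{BSUV} I.~Bigi, A.~G.~Grozin, M.~Shifman, N.~Uraltsev and A.~Vainshtein, hep-ph/9407296; I.~Bigi, M.~Shifman, N.~Uraltsev and A.~Vainshtein, Phys.\ Rev.\ D {\bf 52}, 196 (1995).
\bibitem{GK} A.~G.~Grozin and G.~P.~Korchemsky, Phys.\ Rev.\ D {\bf 53}, 1378 (1996).
\bibitem{FN} M.~E.~Luke, Phys.\ Lett.\ B {\bf 252}, 447 (1990); A.~F.~Falk and M.~Neubert, Phys.\ Rev.\ D {\bf 47}, 2965 (1993).
\bibitem{BM} A.~Bohr and B.~R.~Mottelson, {\it Nuclear Structure}, Vol.~II (Benjamin, 1975).
\bibitem{BPS} F.~Jugeau, A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, hep-ph/0611031.
\bibitem{Majorana} E.~Majorana, Nuovo Cim.\ {\bf 9}, 335 (1932).
\bibitem{GGW} H.~Georgi, B.~Grinstein and M.~B.~Wise, Phys.\ Lett.\ B {\bf 252}, 456 (1990).
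\bibitem{rad} C.~G.~Boyd, Z.~Ligeti, I.~Z.~Rothstein and M.~B.~Wise, hep-ph/9610518; M.~P.~Dorsten, hep-ph/0310025.
\end{thebibliography}

\end{document}
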